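\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
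\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Extreme points in vector-valued free spaces]{Extreme points in complex and vector-valued Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extreme points of the unit ball of the real Lipschitz-free space $\F(M)$ are known to be the molecules defined by trivial metric segments. We study how far this description extends to $\F(M)\pten X$. For a reflexive space $X$, we prove that it holds for all closed subsets $M$ of a Banach space $Z$ if and only if $Z$ is finite-dimensional or $X^*$-valued Lipschitz maps on subsets of $Z$ extend with the same constant. For complex scalars the description fails in general. It holds for all closed subsets of $Z$ exactly when $Z$ is finite-dimensional or a Hilbert space, and for all $\alpha$-H\"older metrics exactly when $\alpha\leq\log_43$. The method also gives a short new proof of the real case.
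\end{abstract}

\subjclass[2020]{Primary 46B20; Secondary 46B28, 54C20}
\keywords{Lipschitz-free space, extreme point, projective tensor product, Lipschitz extension}

\maketitle

\section{Introduction}

Let $(M,d)$ be a complete metric space with a base point $0$, and let $\F(M)$ be its Lipschitz-free space, the canonical predual of $\Lip_0(M)$ spanned by the evaluation functionals $\delta(p)$, $p\in M$. Given a real Banach space $X$, put
$$
\F(M,X)=\F(M)\pten X.
$$
Its dual is the space $\Lip_0(M,X^*)$ of Lipschitz maps $f\colon M\to X^*$ with $f(0)=0$, normed by the Lipschitz constant $\norm{f}_L$ and acting by $\duality{\delta(p)\otimes x,f}=\duality{x,f(p)}$. When $X$ is the Euclidean plane $\CC$, we obtain the complex Lipschitz-free space. See \cite{Weaver} for background. The unit ball $B_{\F(M,X)}$ is the closed convex hull of the tensors $u_{pq}\otimes x$, where $\norm{x}=1$ and
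$$
u_{pq}=\frac{\delta(p)-\delta(q)}{d(p,q)}
$$
is an \emph{elementary molecule}. These are therefore the natural candidates for its extreme points.

For $X=\RR$ the extreme points are now completely understood. Following work of Weaver \cite{Weaver95} and of Aliaga and Guirao \cite{AG} on preserved extreme points, Aliaga and Perneck\'a proved in \cite{AP} that the finitely supported extreme points are the molecules $u_{pq}$ for which the segment
$$
[p,q]=\set{z\in M:d(p,z)+d(z,q)=d(p,q)}
$$
reduces to $\set{p,q}$. Such molecules are even exposed \cite{PP,APPP}. The restriction on the support was removed by Aliaga \cite{Aliaga} for compact $M$, and by Aliaga, Perneck\'a and Smith \cite{APS} for every complete $M$, by means of the Choquet theory of Smith \cite{Smith}.

Less is known for other coefficients. Extreme points of the unit ball of a projective tensor product are elementary tensors when both factors are dual spaces satisfying Radon--Nikod\'ym and approximation hypotheses \cite{RS}, and the same holds under additional assumptions on the point \cite{GGMR,ADGJR}. On the other hand, Dantas, Mazzitelli and Rodr\'iguez \cite{DMR} recently found a non-elementary exposed point in the product of a hexagonal plane and a renorming of $c_0$.

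We first extend the characterization of extreme molecules to arbitrary coefficients.

\begin{theorem}\label{tm:molecules}
Let $M$ be a complete metric space, $X$ a Banach space, $p\neq q\in M$ and $x\in X$. Then $u_{pq}\otimes x$ is an extreme (resp.\ exposed) point of $B_{\F(M,X)}$ if and only if $[p,q]=\set{p,q}$ and $x$ is an extreme (resp.\ exposed) point of $B_X$.
\end{theorem}

Let us call the pair $(M,X)$ \emph{molecular} if $B_{\F(M,X)}$ has no other extreme points. Recall that $(M,Y)$ has the \emph{extension property} if every $1$-Lipschitz map from a subset of $M$ into $Y$ extends to a $1$-Lipschitz map on $M$. Our main result ties these two notions together.

\begin{theorem}\label{tm:main}
Let $Z$ be a Banach space and $X\neq\set{0}$ a reflexive Banach space. The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $(M,X)$ is molecular for every closed $M\subset Z$.
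\item For every closed $M\subset Z$, all finitely supported extreme points of $B_{\F(M,X)}$ are of the form $u_{pq}\otimes x$.
\item $Z$ is finite-dimensional, or $(Z,X^*)$ has the extension property.
\end{enumerate}
\end{theorem}

Every metric space embeds into some $\ell_\infty(\Gamma)$, so by McShane's extension theorem the case $X=\RR$ is the solution of the extreme point problem given in \cite{APS}. For complex scalars the answer is different. We write $M^\alpha$ for $(M,d^\alpha)$, where $0<\alpha\leq1$, and call $M$ \emph{proper} if its closed balls are compact.

\begin{theorem}\label{tm:complex}
The following hold for complex Lipschitz-free spaces.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $M$ is complete, and either $M$ is proper or $(M,\CC)$ has the extension property, then $(M,\CC)$ is molecular.
\item $(M,\CC)$ is molecular for every closed subset $M$ of a Banach space $Z$ if and only if $Z$ is finite-dimensional or isometric to a Hilbert space.
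\item $(M^\alpha,\CC)$ is molecular for every complete $M$ if and only if $\alpha\leq\log_43$.
\end{enumerate}
\end{theorem}

Example \ref{ex:complex} exhibits a complex extreme point that is a combination of three evaluations and not of two. We also find the sharp H\"older exponents for Euclidean and $L_q$ coefficients (Corollary \ref{cr:holder}). Moreover, among dual spaces and spaces with the Radon--Nikod\'ym property, only real $L_1$-spaces form a molecular pair with every $M$ (Theorem \ref{tm:L1}).

The proofs work with finite, almost optimal representations by molecules. An extreme point has the form $u_{pq}\otimes x$ precisely when such representations can be kept essentially inside compact sets (Proposition \ref{pr:localization}). The main new step is to achieve this by applying the extension property to a perturbation of the metric (Proposition \ref{pr:perturbation}). We use the intersection theorem of \cite{AP}, but none of the results of \cite{Aliaga,APS,Smith}.

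\section{Preliminaries}

All Banach spaces are real, complex ones being regarded as real, and $X\neq\set{0}$. Unless stated otherwise, $M$ is complete and $B(p,r)$ is a closed ball in $M$. Changing the base point induces an isometry that preserves the tensors $u_{pq}\otimes x$, so we choose it freely. A Lipschitz map $f\colon M\to X^*$ acts on $\F(M,X)$ as $f-f(0)$ does. Bounded nets in $\Lip_0(M,X^*)$ that converge pointwise are $w^*$-convergent.

Let $\widetilde M=\set{(p,q)\in M^2:p\neq q}$, and write $\Phi f(p,q)=(f(p)-f(q))/d(p,q)$ for a scalar or vector function $f$. A \emph{flow} is a finitely supported map $\phi\colon\widetilde M\to X$. Its \emph{boundary} and its \emph{mass} are
$$
\partial\phi=\sum_{(p,q)\in\widetilde M}u_{pq}\otimes\phi(p,q)\qquad\text{and}\qquad\norm{\phi}=\sum_{e\in\widetilde M}\norm{\phi(e)}.
$$
Thus $\duality{\partial\phi,f}=\sum_e\duality{\phi(e),\Phi f(e)}$. Every \emph{finitely supported} element $\nu$, that is, every $\nu\in\lspan\delta(M)\otimes X$, satisfies
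\begin{equation}\label{eq:norm}
\norm{\nu}=\inf\set{\norm{\phi}:\partial\phi=\nu},
\end{equation}
because the two sides define seminorms with the same dual unit ball.

For $0\in K\subset M$, let $\F_K$ be the closed span in $\F(M,X)$ of the tensors $\delta(p)\otimes x$ with $p\in K$. It is the preannihilator of the maps that vanish on $K$. If $K$ is finite, then $\F_K$ is isomorphic to a finite power of $X$. Unlike in the real case, the norm of $\F_K$ may differ from that of $\F(K,X)$.

We need a standard truncation (compare \cite{Kalton}).

\begin{lemma}\label{lm:cutoff}
Let $g\in\Lip_0(M,X^*)$ and $\ep>0$. There are Lipschitz functions $\chi_n\colon M\to[0,1]$ with bounded support such that $\norm{\chi_ng}_L\leq(1+\ep)\norm{g}_L$ and $\chi_ng\to g$ pointwise.
\end{lemma}

\begin{proof}
Let $\chi_n(z)$ be the truncation of $1-\ep\log(d(z,0)/n)$ to $[0,1]$. If $0<d(w,0)\leq d(z,0)$, then $\abs{\chi_n(z)-\chi_n(w)}\leq\ep\,d(z,w)/d(w,0)$, while $\norm{g(w)}\leq\norm{g}_Ld(w,0)$. The estimate follows.
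\end{proof}

Theorem 3.3 in \cite{AP} states that, in a bounded complete metric space, $\bigcap_i\F(K_i)=\F(\bigcap_iK_i)$ for any closed sets $K_i$ containing the base point. It has the following vector-valued consequence.

\begin{lemma}\label{lm:intersection}
Let $K_1\supset K_2\supset\cdots$ be bounded closed subsets of $M$ containing $0$, and let $K=\bigcap_nK_n$. Then $\bigcap_n\F_{K_n}=\F_K$.
\end{lemma}

\begin{proof}
Let $\mu\in\bigcap_n\F_{K_n}$ and let $g\in\Lip_0(M,X^*)$ vanish on $K$. We must show that $\duality{\mu,g}=0$, and by Lemma \ref{lm:cutoff} we may assume that $g$ has bounded support. The functional $m\colon h\mapsto\duality{\mu,hg}$ on $\Lip_0(M)$ is bounded, and continuous along bounded pointwise convergent nets, so $m\in\F(M)$. It annihilates the functions that vanish on $K_n$, hence $m\in\F(K_n)$ for all $n$. The quoted theorem, applied in $K_1$, yields $m\in\F(K)$. Thus $\duality{\mu,h_kg}=0$ for $h_k=\min\set{1,k\,d(\cdot,K)}$. Finally, $\norm{h_kg}_L\leq2\norm{g}_L$ and $h_kg\to g$ pointwise.
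\end{proof}

The extension property passes to subsets of $M$. If $Y$ is a dual space, then by Zorn's lemma and the $w^*$-compactness of balls it suffices to check it for extensions from a finite set to one more point. For the same reason, it then passes from a Banach space $Z$ to any space finitely representable in $Z$. We denote by $M\oplus_r\ell_r$ the product with the metric $(d(p,q)^r+\norm{v-w}_r^r)^{1/r}$.

\section{Tight sequences of flows}

\begin{definition}
Let $\mu\in\F(M,X)$ have norm $1$. A sequence $(\phi_k)$ of flows is \emph{minimizing} for $\mu$ if $\partial\phi_k\to\mu$ and $\norm{\phi_k}\to1$. It is \emph{tight} if for every $\ep>0$ there is a compact $K\subset M$ such that $\sum_{e\notin K\times K}\norm{\phi_k(e)}\leq\ep$ for all $k$.
\end{definition}

Minimizing sequences exist by \eqref{eq:norm}. The relevance of tightness is explained by the next result. The idea of localizing a representation by means of Lipschitz weights and the product rule is taken from Lemma 11 in \cite{Aliaga}.

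\begin{proposition}\label{pr:localization}
Let $X$ be reflexive. An extreme point $\mu$ of $B_{\F(M,X)}$ has the form $u_{pq}\otimes x$ if and only if it has a tight minimizing sequence.
\end{proposition}

\begin{proof}
Necessity is clear, so let $(\phi_k)$ be tight and minimizing. By Prokhorov's theorem, we may assume that the measures on $M\times M$ that give mass $\norm{\phi_k(e)}$ to each $e$ converge weakly to a Radon probability measure $\lambda$. Fix $(p,q)$ in its support and take $q$ as the base point. Given $n\in\mathbb N$, put
$$
a=\max\set{0,1-n\,d(\cdot,p)},\qquad b=\max\set{0,1-n\,d(\cdot,q)},\qquad w(y,z)=a(y)b(z),
$$
and $K_n=B(p,1/n)\cup B(q,1/n)$. Then $\norm{w\phi_k}\to t:=\int w\,d\lambda>0$.

Let $W$ be the bounded operator on $\F(M,X)$ whose adjoint is multiplication by $ab$. Direct computation gives $\partial(w\phi_k)=W\partial\phi_k-\beta_k$, where
$$
\beta_k=\sum_{(y,z)\in\widetilde M}\big(a(y)\Phi b(y,z)\,\delta(y)+b(z)\Phi a(y,z)\,\delta(z)\big)\otimes\phi_k(y,z).
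$$
The coefficients of $\delta(y)$ and $\delta(z)$ are bounded by $n$, and vanish unless the corresponding point lies in the bounded set $K_n$. Given $\ep>0$, discard the pairs outside $K\times K$ for a suitable compact $K$, and move the remaining points to a fine finite net $T$ of $K\cup\set{q}$ that contains $q$. This shows that all $\beta_k$ lie within $\ep$ of a bounded subset of the reflexive space $\F_T$. By Grothendieck's criterion, $\set{\beta_k}$ is relatively weakly compact.

Consequently $(\partial(w\phi_k))$ has a weak cluster point $\nu$, which belongs to $\F_{K_n}$. Then $\mu-\nu$ is a weak cluster point of $(\partial((1-w)\phi_k))$, so $\norm{\nu}\leq t$ and $\norm{\mu-\nu}\leq1-t$. Since $\mu$ is extreme, $\nu=t\mu$, and thus $\mu\in\F_{K_n}$. Lemma \ref{lm:intersection} now gives $\mu\in\F_{\set{p,q}}=\delta(p)\otimes X$. As $\mu\neq0$, we have $p\neq q$, and $\mu$ has the required form.
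\end{proof}

We will verify tightness with the help of the following criterion.

\begin{lemma}\label{lm:criterion}
Let $(\phi_k)$ be minimizing for $\mu$. Suppose that for every $\theta>0$ there is $\tau\in(0,1)$ such that, for every $\eta>0$, some $1$-Lipschitz function $\sigma\colon M\to[0,1]$ satisfies:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\sigma$ vanishes on a finite set $T\ni0$ such that $\dist(\mu,\F_T)\leq\eta$,
\item $\limsup_k\sum_e\norm{\phi_k(e)}\abs{\Phi\sigma(e)}\leq\eta$,
\item every bounded subset of $\set{\sigma<\tau}$ is covered by finitely many sets of diameter at most $\theta$.
\end{enumerate}
Then $(\phi_k)$ is tight.
\end{lemma}

\begin{proof}
Fix $\ep,\theta>0$ and the corresponding $\tau$. By Lemma \ref{lm:cutoff} there is $g\in B_{\Lip_0(M,X^*)}$ that vanishes outside some ball $B(0,R)$ and satisfies $\duality{\mu,g}>1-\ep\tau$. Note that $\norm{g}_\infty\leq R$. The numbers
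$$
\Delta_k(e)=\norm{\phi_k(e)}-\duality{\phi_k(e),\Phi g(e)}
$$
are nonnegative, and $\sum_e\Delta_k(e)<\ep\tau$ for large $k$. If a coordinate of $e$ lies outside $B(0,3R)$, then $\norm{\Phi g(e)}\leq1/2$. Hence such pairs carry mass at most $2\ep$ for large $k$.

Choose $\eta$ with $(2R+1)\eta<\ep\tau$, and $\sigma$ as in the statement. From the identity $\Phi(\sigma g)(p,q)=\sigma(p)\Phi g(p,q)+g(q)\Phi\sigma(p,q)$ we get
$$
\sum_{(p,q)}\sigma(p)\norm{\phi_k(p,q)}\leq\sum_e\Delta_k(e)+\duality{\partial\phi_k,\sigma g}+R\sum_e\norm{\phi_k(e)}\abs{\Phi\sigma(e)}.
$$
Since $\sigma g$ vanishes on $T$ and $\norm{\sigma g}_L\leq R+1$, we have $\abs{\duality{\mu,\sigma g}}\leq(R+1)\eta$. So the right-hand side is less than $2\ep\tau$ for large $k$, and the pairs with $\sigma(p)\geq\tau$ carry mass at most $2\ep$. The same is true for $\sigma(q)\geq\tau$.

Thus the mass of $\phi_k$ outside $A\times A$ is at most $6\ep$ for large $k$, where $A=B(0,3R)\cap\set{\sigma<\tau}$. After adding finitely many points to $A$, this holds for every $k$. Let $A_n$ be the set obtained in this way for the parameters $2^{-n}\ep$ and $\theta=1/n$. Then $K=\bigcap_n\overline{A_n}$ is closed and totally bounded, hence compact, and each $\phi_k$ has mass at most $6\ep$ outside $K\times K$.
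\end{proof}

If $M$ is proper we may take $\sigma=0$, which gives:

\begin{corollary}\label{cr:proper}
If $M$ is proper and $X$ is reflexive, then $(M,X)$ is molecular.
\end{corollary}

Reflexivity cannot be dropped here. The hexagonal plane in the example of \cite{DMR} is the free space over an equilateral space with three points.

We now come to the central argument.

\begin{proposition}\label{pr:perturbation}
Let $0<\alpha\leq1$ and $1\leq r<\infty$, and suppose that $((M\oplus_r\ell_r)^\alpha,X^*)$ has the extension property. Then every $\mu\in\F(M^\alpha,X)$ of norm $1$ has a tight minimizing sequence. In particular, $(M^\alpha,X)$ is molecular if $X$ is reflexive.
\end{proposition}

\begin{proof}
In this proof, molecules, flows and $\Phi$ refer to the metric $d^\alpha$. For a map $h$ from $M$ into $\RR$ or $\ell_r$ and a flow $\phi$, write
$$
Dh(p,q)=\frac{\norm{h(p)-h(q)}}{d(p,q)}\qquad\text{and}\qquad E_\phi(h)=\sum_e\norm{\phi(e)}Dh(e)^r.
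$$

\begin{claim}
Let $T\ni0$ be finite, $\phi$ a flow with $\partial\phi\in\F_T$, $h\colon M\to\ell_r$ and $t>0$. Then there is a flow $\psi$ supported on $\widetilde T$ such that $\partial\psi=\partial\phi$ and
$$
\sum_e\norm{\psi(e)}(1+Dh(e)^r)^{\alpha/r}\leq\sum_e\norm{\phi(e)}(1+Dh(e)^r)^{\alpha/r}+t.
$$
\end{claim}

\begin{proof}[Proof of the claim]
Let $V\supset T$ be a finite set such that $\phi$ is supported on $\widetilde V$. With the metric $d'=d^\alpha\cdot(1+(Dh)^r)^{\alpha/r}$, the set $V$ is isometric to a subset of the graph of $h$ in $(M\oplus_r\ell_r)^\alpha$. By the extension property, the algebraic tensor $\partial\phi$ has the same norm in $\F((T,d'),X)$ as in $\F((V,d'),X)$. The two sums above are the masses of the flows once they are rewritten in terms of the molecules of $d'$. So the claim follows from \eqref{eq:norm}.
\end{proof}

Take any minimizing sequence $(\phi_k)$ for $\mu$, put $\mu_k=\partial\phi_k$, and choose increasing finite sets $T_k\ni0$ with $\mu_k\in\F_{T_k}$. Let $\rho_k=\min\set{1,d(\cdot,T_k)}$ and $C_i=\conv\set{\rho_l:l\geq i}$. The elements of $C_i$ take values in $[0,1]$, vanish on $T_i$, and are $1$-Lipschitz for both $d$ and $d^\alpha$.

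For a free ultrafilter $\mathcal U$, the formula
$$
Q(h)=\lim_{k,\mathcal U}\sum_e\norm{\phi_k(e)}Dh(e)^2
$$
defines a nonnegative quadratic form on the real $d$-Lipschitz functions. The numbers $q_i=\inf_{C_i}Q\leq1$ are nondecreasing. Pick $\sigma_i\in C_i$ with $Q(\sigma_i)\leq q_i+1/i$. By the parallelogram law, $Q(\sigma_i-\sigma_j)\leq2(q_j-q_i)+4/i$ for $j\geq i$, so $(\sigma_i)$ is Cauchy for $Q$. As $D(\sigma_i-\sigma_j)\leq2$, the Cauchy--Schwarz inequality gives $\lim_{k,\mathcal U}E_{\phi_k}(\sigma_i-\sigma_j)\leq2^{r-1}Q(\sigma_i-\sigma_j)^{1/2}$. Passing to a subsequence, which preserves the condition $\sigma_i\in C_i$, we may therefore assume that
\begin{equation}\label{eq:cauchy}
\lim_{k,\mathcal U}E_{\phi_k}(\sigma_i-\sigma_j)<4^{-i}\qquad\text{whenever }j\geq i.
\end{equation}

Fix $m\in\mathbb N$ and let $t=2^{-m-1}$. Choose $j\geq m$ such that $\norm{\phi_l}\leq1+t$ and $\norm{\mu-\mu_l}\leq t$ for all $l\geq j$. By \eqref{eq:cauchy} there is $k\geq j$ such that $E_{\phi_k}(\sigma_i-\sigma_j)<4^{-i}$ for all $i\leq m$. Adding to $\phi_k$ a flow of mass at most $3t$ with boundary $\mu_j-\mu_k$, we get a flow $\phi$ with
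$$
\partial\phi=\mu_j,\qquad\norm{\phi}\leq1+4t,\qquad E_\phi(\sigma_i-\sigma_j)\leq4^{-i}+3\cdot2^rt\quad(i\leq m).
$$
Apply the claim to $T_j$, $\phi$, $t$ and
$$
h=\big((2^it)^{1/r}(\sigma_i-\sigma_j)\big)_{i=1}^m,
$$
and call $\psi_m$ the resulting flow. Since $\sigma_j$ vanishes on $T_j$, on $\widetilde{T_j}$ we have
$$
(Dh)^r=t\sum_{i\leq m}2^i(D\sigma_i)^r\leq t\sum_{i\leq m}2^i\leq1.
$$
Put $c=2^{\alpha/r}-1$. By concavity, $(1+u)^{\alpha/r}$ is at least $1+cu$ for $0\leq u\leq1$, and it is at most $1+u$ for all $u\geq0$. Hence
$$
\norm{\psi_m}+ct\sum_{i\leq m}2^iE_{\psi_m}(\sigma_i)\leq\norm{\phi}+t\sum_{i\leq m}2^iE_\phi(\sigma_i-\sigma_j)+t\leq1+(6+3\cdot2^r)t.
$$
On the other hand, $\norm{\psi_m}\geq\norm{\mu_j}\geq1-t$. We conclude that $(\psi_m)$ is minimizing for $\mu$, and that
$$
E_{\psi_m}(\sigma_i)\leq2^{-i}C\qquad\text{for all }m\geq i,
$$
where $C=(7+3\cdot2^r)/c$.

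It remains to apply Lemma \ref{lm:criterion} to $(\psi_m)$, with $\sigma=\sigma_i$ and $T=T_i$ for large $i$. Condition (i) is clear. Since $0\leq\sigma_i\leq1$, we have $\abs{\Phi\sigma_i}\leq(D\sigma_i)^\alpha$, so H\"older's inequality yields
$$
\limsup_m\sum_e\norm{\psi_m(e)}\abs{\Phi\sigma_i(e)}\leq(2^{-i}C)^{\alpha/r},
$$
which gives (ii). Finally, $\sigma_i\geq\rho_l$ for some $l$, so (iii) holds as soon as $2\tau^\alpha\leq\theta$. The last assertion follows from Proposition \ref{pr:localization}.
\end{proof}

For $X=\RR$ and $\alpha=r=1$ the hypothesis always holds, so at this point we have reproved that all extreme points of $B_{\F(M)}$ are molecules. Inside a uniformly convex space no additional coordinates are needed:

\begin{proposition}\label{pr:uc}
Let $Z$ be a uniformly convex Banach space such that $(Z,X^*)$ has the extension property, and let $M\subset Z$ be closed. Then every minimizing sequence in $\F(M,X)$ is tight.
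\end{proposition}

\begin{proof}
We may assume that the base point is the origin. Let $(\phi_k)$ be minimizing for $\mu$ and let $\eta>0$. Take $\gamma\in(0,1)$ such that $\norm{z-z'}\leq\eta/2$ whenever $z,z'\in B_Z$ and $\norm{z+z'}\geq2-3\gamma$. Choose a finite $T\ni0$ and $\nu\in\F_T$ with $\norm{\mu-\nu}\leq\eta\gamma/4$, and $f\in B_{\Lip_0(M,X^*)}$ with $\duality{\nu,f}=\norm{\nu}$.

Select a norming functional for each nonzero vector in $T-T$, let $N$ be the intersection of their kernels, and let $\pi\colon Z\to Z/N$ be the quotient map. Then $\pi$ is isometric on $T$. So $p+v\mapsto f(p)$, for $p\in T$ and $v\in N$, is a well-defined $1$-Lipschitz map on $T+N$, and it has a $1$-Lipschitz extension $\tilde f$ to $Z$. For fixed $z$, the map $v\mapsto\tilde f(z+v)$ is bounded on $N$ by $\norm{z}$. Let $g(z)$ be its $w^*$-average with respect to an invariant mean on $N$, as in Chapter 7 of \cite{BL}. Then $g$ is $1$-Lipschitz and $N$-periodic, and it agrees with $f$ on $T$.

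For $e=(p,q)$ put $z_e=(p-q)/\norm{p-q}$. We have $\norm{\Phi g(e)}\leq\norm{\pi z_e}$ and $\duality{\mu,g}\geq1-\eta\gamma/2$, hence
$$
\limsup_k\sum_e\norm{\phi_k(e)}(1-\norm{\pi z_e})\leq\eta\gamma/2.
$$
Thus, in the limit, the pairs for which $z_e$ does not belong to the set $S=\set{z\in B_Z:\norm{\pi z}\geq1-\gamma}$ carry mass at most $\eta/2$.

As $Z/N$ is finite-dimensional, there is a finite $S_0\subset S$ such that $\pi(S_0)$ is a $\gamma$-net in $\pi(S)$. If $z\in S$, $z'\in S_0$ and $\norm{\pi z-\pi z'}\leq\gamma$, then $\norm{z+z'}\geq2-3\gamma$. So $S$ lies within $\eta/2$ of the finite-dimensional space $G=\lspan(S_0\cup T)$. The function $\sigma=\min\set{1,\dist(\cdot,G)}$ satisfies $\abs{\Phi\sigma(e)}\leq\dist(z_e,G)\leq1$, and therefore conditions (i) and (ii) of Lemma \ref{lm:criterion} hold. Condition (iii) holds whenever $\tau\leq\theta/3$.
\end{proof}

\section{Extreme points that are not molecules}

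In the examples of this section, the cheapest representation of an element would pass through a branching point that is missing from $M$ and is only approximated by a separated sequence.

\begin{lemma}\label{lm:slack}
Let $M=T\cup\set{s_1,s_2,\ldots}$ be bounded and uniformly discrete, with $T$ finite, $0\in T$ and $s_k\notin T$. Let $F\colon M\to X^*$ be $1$-Lipschitz, and suppose that
$$
\inf_{z\neq s_k}\big(d(z,s_k)-\norm{F(z)-F(s_k)}\big)>0\qquad\text{for every }k.
$$
Then the face $\set{\nu\in B_{\F(M,X)}:\duality{\nu,F}=1}$ is contained in $\F_T$.
\end{lemma}

\begin{proof}
If $g$ vanishes except at one point $s_k$, then $F\pm tg$ is $1$-Lipschitz for small $t>0$. Hence $g$ annihilates the face. Every Lipschitz map that vanishes on $T$ is a bounded pointwise limit of finite sums of such maps.
\end{proof}

Given $r_1,\ldots,r_n>0$, put $\eta=\min_ir_i$ and let $M(r_1,\ldots,r_n)$ consist of points $p_1=0,p_2,\ldots,p_n$ and $s_1,s_2,\ldots$, with the distances between distinct points
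$$
d(p_i,p_j)=r_i+r_j,\qquad d(p_i,s_k)=r_i+\eta/k,\qquad d(s_k,s_l)=\eta.
$$
This is a complete metric space. Consider the space
$$
W=\Big\{(x_i)\in X^n:\sum_ix_i=0\Big\},\qquad\norm{(x_i)}=\sum_ir_i\norm{x_i},
$$
and the map $J(x_i)=\sum_i\delta(p_i)\otimes x_i$ from $W$ onto $\F_T$, where $T=\set{p_1,\ldots,p_n}$.

\begin{lemma}\label{lm:star}
$J$ is an isometry, and it maps extreme points of $B_W$ to extreme points of $B_{\F(M(r_1,\ldots,r_n),X)}$.
\end{lemma}

\begin{proof}
Let $w=(x_i)\in W$. Writing $Jw=\sum_i(\delta(p_i)-\delta(s_k))\otimes x_i$ and letting $k\to\infty$, we get $\norm{Jw}\leq\norm{w}$. Define $F(s_k)=0$ and $F(p_i)=r_ix_i^*$, where $x_i^*\in B_{X^*}$ norms $x_i$. Then $F$ is as in Lemma \ref{lm:slack} and $\duality{Jw,F}=\norm{w}$. So $J$ is isometric and, if $\norm{w}=1$, then $Jw$ lies in a face of the unit ball that is contained in $J(B_W)$.
\end{proof}

\begin{example}\label{ex:complex}
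Let $M=M(1,1,1)$ and $\omega=e^{2\pi i/3}$. Then
$$
\tfrac13\big(\omega\,\delta(p_1)+\omega^2\delta(p_2)+\omega^3\delta(p_3)\big)
$$
is an extreme point of $B_{\F(M,\CC)}$ that is not a multiple of a molecule. Indeed, let $w=(\omega^j/3)_{j=1}^3$ and suppose that $w\pm v\in B_W$. Equality in the triangle inequality forces $v_j=t_j\omega^j$ for real numbers $t_j$ with $\sum_jt_j=0$. Since $\sum_jv_j=0$, the $t_j$ are all equal, so $v=0$. Now apply Lemma \ref{lm:star}.
\end{example}

The rigidity of three planar vectors with sum zero is also what drives the example in \cite{DMR}. The same spaces identify the coefficients for which no condition on $M$ is needed. Here we use the link between $W$ and intersections of balls, which is due to Lima \cite{Lima}.

\begin{theorem}\label{tm:L1}
Let $X$ be a dual space or have the Radon--Nikod\'ym property. Then $(M,X)$ is molecular for every complete $M$ if and only if $X$ is isometric to a real $L_1$-space.
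\end{theorem}

\begin{proof}
If $X=L_1(m)$, then $\F(M,X)=L_1(m,\F(M))$. An extreme point $\mu$ satisfies $\chi_A\mu=\norm{\chi_A\mu}\mu$ for every measurable $A$, so it is carried by an atom and has the form $v\otimes x$. Then $v$ may be taken extreme in $B_{\F(M)}$, and it is a molecule by the real case.

Conversely, let $y_1,\ldots,y_n\in X^*$ and $r_i>0$ satisfy $\norm{y_i-y_j}\leq r_i+r_j$. By hypothesis and Lemma \ref{lm:star}, the extreme points of $B_W$ belong to the convex set
$$
A=\Big\{\sum_{i<j}(e_i-e_j)\otimes x_{ij}:\sum_{i<j}(r_i+r_j)\norm{x_{ij}}\leq1\Big\},
$$
where we identify $X^n$ with $\RR^n\otimes X$. If $X$ has the Radon--Nikod\'ym property then so does $W$, and thus $B_W=\overline A$. If $X$ is a dual space then $A$ and $B_W$ are $w^*$-compact, and $B_W=A$ by the Krein--Milman theorem. In both cases the functional $(x_i)\mapsto\sum_i\duality{x_i,y_i}$, which is at most $1$ on $A$, has norm at most $1$ on $W$. A Hahn--Banach extension to $X^n$ has the form $(y_i-y)_i$ for some $y\in X^*$, and then $\norm{y_i-y}\leq r_i$ for all $i$.

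By $w^*$-compactness, every family of pairwise intersecting closed balls in $X^*$ thus has a common point. This means that $X^*$ is $1$-injective \cite{Nachbin}, and a space with $1$-injective dual is isometric to an $L_1$-space \cite{Grothendieck}.
\end{proof}

Some assumption on $X$ is necessary: for $X=L_1([0,1],\CC)$, the ball $B_{\F(M,X)}$ never has extreme points. We show next that any failure of the extension property in an infinite-dimensional space produces a counterexample.

\begin{proposition}\label{pr:converse}
Let $Z$ be an infinite-dimensional Banach space, $X$ a reflexive space and $0<\alpha\leq1$. If $(Z^\alpha,X^*)$ fails the extension property, then there is a closed $M\subset Z$ such that $B_{\F(M^\alpha,X)}$ has a finitely supported extreme point that is not of the form $u_{pq}\otimes x$.
\end{proposition}

\begin{proof}
There are a finite $T\subset Z$, a point $s\notin T$ and a $1$-Lipschitz map $f\colon T^\alpha\to X^*$ with no $1$-Lipschitz extension to $s$. For $r\in(0,\infty)^T$ and $z\in Z\setminus T$, put
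$$
L(r)=\min_{y\in X^*}\max_{p\in T}\frac{\norm{y-f(p)}}{r_p}\qquad\text{and}\qquad R(z)=(\norm{z-p}^\alpha)_{p\in T}.
$$
Then $L$ is continuous and $L(R(s))>1$. Let $Y_0\subset X^*$ be a separable closed subspace that contains $f(T)$ and a minimizer for each rational $r$. By continuity and reflexivity, it contains a minimizer for every $r$.

Fix $1<a<b<L(R(s))$. Note that $L(R(z))\to0$ as $\norm{z}\to\infty$, and that $\limsup_{z\to p}L(R(z))\leq1$ for $p\in T$, as is seen by taking $y=f(p)$. Hence the set $A=\set{z\in Z\setminus T:a\leq L(R(z))\leq b}$ is bounded, and its distance $\eta$ to $T\cup\set{s}$ is positive. Choose unit vectors $e_k$ such that each has distance at least $1/2$ to the span of the preceding ones. For $c\in[a,b]$, the intermediate value theorem provides a point $z_{k,c}\in A$ on the ray $s+\RR_+e_k$ with $L(R(z_{k,c}))=c$. Points of $A$ on different rays are at least $\eta/2$ apart.

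For each $c\in[a,b]$, let $r(c)$ be a cluster point of $(R(z_{k,c}))_k$, so that $L(r(c))=c$, and let $y(c)\in Y_0$ be a minimizer for $r(c)$. Cover $Y_0$ by countably many sets of diameter at most $\frac12(\eta/2)^\alpha$. One of them contains $y(c)$ for uncountably many $c$, and among these values we can find a strictly increasing sequence $(c_i)$. Let $\bar c$ be its limit. We may assume that $r(c_i)$ converges to some $r\in(0,\infty)^T$, and then $L(r)=\bar c$. Since $c_i<\bar c$, we can choose $k_1<k_2<\cdots$ such that the points $s_i=z_{k_i,c_i}$ satisfy
$$
R(s_i)\to r\qquad\text{and}\qquad\norm{y(c_i)-f(p)}<\bar c\,\norm{s_i-p}^\alpha\quad(p\in T).
$$

The set $M=T\cup\set{s_i:i\in\mathbb N}$ is bounded and uniformly discrete. Take its base point in $T$, and define $F=f/\bar c$ on $T$ and $F(s_i)=y(c_i)/\bar c$. As $\bar c>1$, we have
\begin{equation}\label{eq:strict}
\norm{F(z)-F(z')}<\norm{z-z'}^\alpha\qquad\text{for all }z\neq z'\in M.
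\end{equation}
Moreover, $\norm{F(s_i)-F(s_j)}\leq\frac12\norm{s_i-s_j}^\alpha$, so Lemma \ref{lm:slack} applies to $F$ on $M^\alpha$. Thus the face $C=\set{\nu\in B_{\F(M^\alpha,X)}:\duality{\nu,F}=1}$ lies in the reflexive space $\F_T$.

Let us check that $C\neq\emptyset$. The equality $L(r)=\bar c$ says that $(F(p))_{p\in T}$ has distance $1$ to the constant families for the norm $\max_p\norm{y_p}/r_p$. By the Hahn--Banach theorem and reflexivity, there are $x_p\in X$ such that
$$
\sum_px_p=0\qquad\text{and}\qquad\sum_p\duality{x_p,F(p)}=\sum_pr_p\norm{x_p}=1.
$$
The element $\sum_p\delta(p)\otimes x_p=\sum_p(\delta(p)-\delta(s_i))\otimes x_p$ has norm at most $\lim_i\sum_p\norm{s_i-p}^\alpha\norm{x_p}=1$, so it belongs to $C$.

Being nonempty, convex and weakly compact, $C$ has an extreme point, which is also extreme in $B_{\F(M^\alpha,X)}$. By \eqref{eq:strict}, no tensor $u_{pq}\otimes x$ belongs to $C$.
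\end{proof}

\section{Extreme molecules}

We now prove the results stated in the introduction. The first proof uses a function from \cite{IKW}, in the same way as in the real case \cite{PP,APPP}.

\begin{proof}[Proof of Theorem \ref{tm:molecules}]
The conditions are necessary because $y\mapsto u_{pq}\otimes y$ is an isometry, and because any $z\in[p,q]\setminus\set{p,q}$ makes $u_{pq}$ a proper convex combination of $u_{pz}$ and $u_{zq}$.

Suppose that $[p,q]=\set{p,q}$, take $q$ as the base point, and put
$$
\ell(z)=d(z,p)+d(z,q)\qquad\text{and}\qquad f(z)=d(p,q)\,\frac{d(z,q)}{\ell(z)}.
$$
We have $\abs{d(z,q)d(w,p)-d(w,q)d(z,p)}\leq d(z,w)\ell(w)$, and by symmetry
$$
\abs{\Phi f(z,w)}\leq\frac{d(p,q)}{\max\set{\ell(z),\ell(w)}}\leq1.
$$
Let $x^*\in X^*$ have norm $1$, and let $C=\set{\nu\in B_{\F(M,X)}:\duality{\nu,fx^*}=1}$. If $g\in\Lip_0(M,X^*)$ vanishes on $S_n=\set{z:\ell(z)\leq d(p,q)+1/n}$, then $fx^*\pm tg$ is $1$-Lipschitz for small $t>0$. Hence $C\subset\F_{S_n}$ for every $n$, and Lemma \ref{lm:intersection} gives $C\subset u_{pq}\otimes X$. As $\Phi f(p,q)=1$, we obtain
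$$
C=\set{u_{pq}\otimes y:y\in B_X,\ \duality{y,x^*}=1}.
$$
Both assertions follow by choosing $x^*$ to norm $x$, respectively to expose it.
\end{proof}

To deduce Theorem \ref{tm:main} from Section 3 we need the following dichotomy. Pairs of Banach spaces with the extension property were studied by Sch\"onbeck \cite{Sch1,Sch2}, and the use of unique metric midpoints below is in the spirit of that work.

\begin{lemma}\label{lm:dichotomy}
Let $Z$ be an infinite-dimensional Banach space and $Y\neq\set{0}$ a reflexive space such that $(Z,Y)$ has the extension property. Then $Z$ is uniformly convex, or $Y$ is isometric to $\ell_\infty^n$ for some $n$.
\end{lemma}

\begin{proof}
We start with an observation. Let $V$ be a normed space such that $(V,Y)$ has the extension property. Let $x$ be an extreme point of $B_Y$, $y\in Y$, $u,v\in V$ with $\norm{u}=1$, and $a,b>0$. Then
\begin{equation}\label{eq:midpoint}
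\norm{y+ax}\leq\norm{v+au}\ \text{ and }\ \norm{y-bx}\leq\norm{v-bu}\quad\Longrightarrow\quad\norm{y}\leq\norm{v}.
\end{equation}
Indeed, the map sending $-au,bu,v$ to $-ax,bx,y$ is $1$-Lipschitz. The value $w$ at $0$ of an extension satisfies $\norm{w+ax}\leq a$ and $\norm{bx-w}\leq b$, and these two vectors add up to $(a+b)x$. Since $x$ is extreme, $w=0$.

Suppose that $Z$ is not uniformly convex. Then the unit sphere of an ultrapower $V$ of $Z$ contains a segment with endpoints $u\neq v$. Put $\theta=\norm{u-v}$. Let $x$ be extreme in $B_Y$, and let $x'\in B_Y$ satisfy $0<\norm{x'-x}<\theta$. Choose $a>0$ such that $y=x+(a+1)(x'-x)$ has distance $\theta$ to $x$. Then
$$
\norm{y+ax}=(a+1)\norm{x'}\leq a+1=\norm{v+au},
$$
so \eqref{eq:midpoint} with $b=1$ gives $y\in B_Y$. Hence $x'$ is not extreme. We have shown that the extreme points of $B_Y$ are $\theta$-separated, and the same argument applies to every $1$-complemented subspace of $Y$.

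An infinite-dimensional reflexive space has a separable, infinite-dimensional, $1$-complemented subspace \cite{Lindenstrauss}, and the unit ball of such a subspace has uncountably many extreme points \cite{LP}. Therefore $Y$ is finite-dimensional and $B_Y$ is a polytope. Moreover, $(\ell_2,Y)$ has the extension property by Dvoretzky's theorem. We prove by induction on $\dim Y$ that these facts force $B_Y$ to be a parallelotope. The case $\dim Y=1$ is trivial.

Let $P=\set{y\in B_Y:\varphi(y)=1}$ be a facet, where $\norm{\varphi}=1$, and let $y_0$ be in its relative interior. The norm agrees with $\varphi$ near $y_0$. So, for a vertex $x$ and small $t>0$, we have $\norm{y_0\pm tx}=1\pm t\varphi(x)$. Choose $u,v\in\ell_2$ with $\norm{u}=1$ and $\norm{v\pm tu}=1\pm t\varphi(x)$. Then \eqref{eq:midpoint} gives
$$
1\leq\norm{v}^2=1+t^2\varphi(x)^2-t^2,
$$
that is, $\abs{\varphi(x)}=1$. Hence $B_Y=\conv(P\cup-P)$ and $B_{\ker\varphi}=\frac12(P-P)$.

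The pair $(\ell_2,\ker\varphi)$ also has the extension property. To see this, let $f$ be a $1$-Lipschitz map from a finite $T\subset\ell_2$ into $\ker\varphi$, to be extended to the origin. Take a unit vector $e\perp T$ and put $f(\pm ae)=\pm ay_0$. For large $a$ we have $\norm{f(p)\mp ay_0}=a\leq\norm{p\mp ae}$ for all $p\in T$, so $f$ is still $1$-Lipschitz. The value $w\in Y$ at $0$ of an extension satisfies $\abs{\varphi(w)\mp a}\leq a$, whence $\varphi(w)=0$.

By induction, $P-P$ is a box in suitable coordinates on $\ker\varphi$. Its support function is linear on each orthant, and it is the sum of the convex support functions of $P-y_0$ and $y_0-P$. These are then also linear on each orthant, so $P$ is a box. In particular $-P$ is a translate of $P$, and $\conv(P\cup-P)$ is a parallelotope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Proposition \ref{pr:converse} with $\alpha=1$. Assume (iii). If $Z$ is finite-dimensional, apply Corollary \ref{cr:proper}. If $Z$ is infinite-dimensional and uniformly convex, apply Propositions \ref{pr:uc} and \ref{pr:localization}. In the remaining case $X^*=\ell_\infty^n$ by Lemma \ref{lm:dichotomy}. Then every metric space has the extension property with respect to $X^*$, and Proposition \ref{pr:perturbation} applies with $\alpha=r=1$.
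\end{proof}

Sch\"onbeck proved in \cite{Sch1} that if $Y$ is strictly convex and $\dim Z,\dim Y\geq2$, then $(Z,Y)$ has the extension property only when both are Hilbert spaces. Together with Kirszbraun's theorem, this makes (iii) explicit for every smooth reflexive $X$ with $\dim X\geq2$: either $Z$ is finite-dimensional, or both $Z$ and $X$ are Hilbert spaces.

For Euclidean coefficients we use a quadratic condition. Say that $M$ satisfies $(Q_n)$ if
$$
\sum_{i<j}t_it_j\,d(p_i,p_j)^2\leq\sum_it_i\,d(p_i,s)^2
$$
for all $s,p_0,\ldots,p_n\in M$ and all $t_0,\ldots,t_n\geq0$ with sum $1$. Hilbert spaces satisfy it for every $n$, and so do Alexandrov spaces of nonnegative curvature \cite{LS,Sturm}. The next lemma follows the classical arguments of Kirszbraun and Minty \cite{Minty}; we include it with its proof and without any claim of novelty.

\begin{lemma}\label{lm:Qn}
Let $n\in\mathbb N$ and $0<\alpha\leq1$.
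\begin{enumerate}[label={\upshape(\alph*)}]
\item If $M$ satisfies $(Q_n)$, then $(M,\ell_2^n)$ has the extension property. The converse holds for $n=2$.
\item $(M^\alpha,\ell_2^n)$ has the extension property for every $M$ if and only if $4^\alpha\leq2+2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be $1$-Lipschitz on a finite $T\subset M$, and let $s\in M$. Let $y\in\ell_2^n$ minimize $\max_{p\in T}(\norm{y-f(p)}^2-d(p,s)^2)$, with minimum $m$. By optimality and Carath\'eodory's theorem, $y$ is a convex combination $\sum_{i=0}^nt_if(p_i)$, where each $p_i$ attains the maximum. We have the identity
\begin{equation}\label{eq:variance}
\sum_it_i\norm{y-f(p_i)}^2=\sum_{i<j}t_it_j\norm{f(p_i)-f(p_j)}^2,
\end{equation}
so $(Q_n)$ gives $m\leq0$, and we may set $f(s)=y$. For the converse, embed $\set{p_0,p_1,p_2}$ isometrically in the plane by a map $f$ and extend it to $s$. With $y=\sum_it_if(p_i)$, the left-hand side of \eqref{eq:variance} is at most $\sum_it_i\norm{f(s)-f(p_i)}^2$, which yields $(Q_2)$.

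(b) Consider $n+1$ points at mutual distance $2$ and at distance $1$ from a further point. A regular $n$-simplex of side $2^\alpha$ has circumradius $2^\alpha\sqrt{n/(2n+2)}$, which exceeds $1$ if $4^\alpha>2+2/n$. This proves necessity.

For sufficiency we use the inequality (see \cite{Jameson})
$$
(a+b)^\beta\leq a^\beta+b^\beta+(2^\beta-2)(ab)^{\beta/2}\qquad(a,b\geq0,\ 1\leq\beta\leq2).
$$
To check it, take $a=e^u$ and $b=e^{-u}$ with $u\geq0$. There is equality at $u=0$, and differentiation reduces the matter to $(a+b)^{\beta-1}(a-b)\leq a^\beta-b^\beta$ for $a\geq b$. After normalizing so that $a+b=1$, this holds because $(1-b)^\beta-b^\beta$ is concave on $[0,1/2]$ and equals $1-2b$ at both endpoints.

Now let $4^\alpha\leq2+2/n$ and $r_i=d(p_i,s)^\alpha$. Taking $\beta=2\alpha$, or using subadditivity if $2\alpha<1$, we get $d(p_i,p_j)^{2\alpha}\leq r_i^2+r_j^2+\frac2nr_ir_j$. Hence
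$$
\sum_{i<j}t_it_j\,d(p_i,p_j)^{2\alpha}\leq\sum_it_ir_i^2-\sum_i(t_ir_i)^2+\frac2n\sum_{i<j}(t_ir_i)(t_jr_j)\leq\sum_it_ir_i^2.
$$
So $M^\alpha$ satisfies $(Q_n)$, and (a) applies.
\end{proof}

\begin{corollary}\label{cr:holder}
Let $0<\alpha\leq1$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For reflexive $X$, the pair $(M^\alpha,X)$ is molecular for every complete $M$ if and only if $(M^\alpha,X^*)$ has the extension property for every $M$.
\item $(M^\alpha,\ell_2^n)$ is molecular for every complete $M$ if and only if $4^\alpha\leq2+2/n$.
\item Let $1<p,q<\infty$ have conjugate exponents $p',q'$. Then $(M^\alpha,L_q[0,1])$ is molecular for every closed $M\subset L_p[0,1]$ if and only if
$$
\alpha\leq\frac{\min\set{p,p'}}{\max\set{q,q'}}.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use Proposition \ref{pr:perturbation} with $r=1$, and Proposition \ref{pr:converse} with $Z=\ell_\infty$, which contains every finite metric space. Part (b) then follows from Lemma \ref{lm:Qn}. By a theorem of Wells and Williams \cite{WW} (see also \cite{Naor}), the inequality in (c) is equivalent to the extension property of $((L_p)^\alpha,L_{q'})$. Since $L_p\oplus_p\ell_p$ embeds isometrically into $L_p$, the same two propositions give (c), now with $r=p$ and $Z=L_p$.
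\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:complex}]
(a) The proper case is Corollary \ref{cr:proper}. If $(M,\CC)$ has the extension property, then $M$ satisfies $(Q_2)$ by Lemma \ref{lm:Qn}. So does $M\oplus_2\ell_2$, because the condition is additive in the squared distances. Hence $(M\oplus_2\ell_2,\CC)$ has the extension property, and Proposition \ref{pr:perturbation} applies.

(b) By Theorem \ref{tm:main} and Lemma \ref{lm:Qn}, it is enough to see that a Banach space satisfying $(Q_2)$ is a Hilbert space. Apply $(Q_2)$ to $s=0$ and the points $x,-x,y$, with weights $\frac{1-\ep}2,\frac{1-\ep}2,\ep$. Dividing by $\ep$ and letting $\ep\to0$ gives
$$
\norm{x+y}^2+\norm{x-y}^2\leq2\norm{x}^2+2\norm{y}^2.
$$
Replacing $x,y$ with $x+y,x-y$ gives the reverse inequality, so the parallelogram law holds.

(c) This is Corollary \ref{cr:holder}(b) with $n=2$.
\end{proof}

In particular, $(M,\CC)$ is molecular whenever $M$ is a closed subset of a complete Alexandrov space of nonnegative curvature.

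\section{Open questions}

Theorem \ref{tm:main} assumes the extension property for an ambient Banach space, and Proposition \ref{pr:perturbation} assumes it for a product. For real and complex scalars it is enough to assume it for $M$ itself. We have not been able to decide whether this is so in general.

\begin{question}
Let $M$ be complete and $X$ reflexive, and suppose that $(M,X^*)$ has the extension property. Is $(M,X)$ molecular?
\end{question}

Reflexivity enters the proof of Proposition \ref{pr:localization} through weak compactness, and we have seen that it cannot simply be omitted. The counterexample of \cite{DMR} leaves room for the following.

\begin{question}
Is $(M,X)$ molecular whenever $M$ is proper and $X$ is a dual space?
\end{question}

Finally, we have not described the additional extreme points that appear when a pair is not molecular. The complex extreme points covered by Theorem \ref{tm:molecules} are all exposed, which suggests a first question about the remaining ones.

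\begin{question}
Is every extreme point of $B_{\F(M,\CC)}$ exposed?
\end{question}

\end{document}
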